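\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ns}{N^{\star}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \textit{#1}}

\title{\textbf{Successive fronts in opinion propagation:}\\ \textbf{A short proof by comparison}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ducasse and Tr\'eton described the long-time behavior of a chain of SIR reaction-diffusion systems in which each opinion spreads among the holders of the previous one. They determined which opinions propagate, at which speeds, and which densities are left behind. We give a short proof of their theorem, with the same hypotheses and conclusions. It uses only the weak comparison principle and three explicit barriers.

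The main step is to restart the system just ahead of a front. There, the density of excited individuals decays at an arbitrarily small exponential rate. From such a seed, growth in a fixed interval gives both the speed and the height of the front.
\end{abstract}

\noindent\textbf{Key words:} reaction-diffusion systems, SIR models, spreading speed, comparison principle, social contagion.

\smallskip
\noindent\textbf{MSC2020:} 35K57, 35B40, 35B51, 91D25.

\section{Introduction}

\subsection{Motivation: opinions that build on one another}

Epidemic models in the tradition of Kermack and McKendrick \cite{KM} are often used for the transmission of ideas. Some ideas, however, can only be adopted by someone who already holds a simpler one. Ducasse and Tr\'eton \cite{DT} modeled this by an infinite chain of epidemics, in which those who recover from one are the susceptibles of the next. Their main theorem shows that the opinions invade space one after the other, up to a maximal complexity that can be computed from the parameters.

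The purpose of this paper is to prove that theorem by elementary means. The result is theirs; our contribution is the argument.

\subsection{The model}

Opinions are labeled by the integers $n\ge0$. Let $S_n(t,x)$ be the density of \emph{quiet} holders of opinion $n$, who do not move. For $n\ge1$, let $I_n(t,x)$ be the density of \emph{excited} holders, who diffuse and convert the quiet holders of opinion $n-1$. For $t>0$ and $x\in\R$,
\begin{equation}\label{model}
\left\{
\begin{array}{ll}
\partial_tS_0=-\alpha_1S_0I_1,&\\[1mm]
\partial_tI_n=d_n\partial_{xx}I_n+\alpha_nS_{n-1}I_n-\mu_nI_n,\qquad& n\ge1,\\[1mm]
\partial_tS_n=-\alpha_{n+1}S_nI_{n+1}+\mu_nI_n,& n\ge1,
\end{array}\right.
\end{equation}
where $d_n,\alpha_n,\mu_n$ are positive constants. The initial data are
\begin{equation}\label{data}
S_0(0,\cdot)\equiv S_0^\star>0,\qquad S_n(0,\cdot)\equiv0,\qquad I_n(0,\cdot)=I_n^0\qquad(n\ge1),
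\end{equation}
with each $I_n^0$ continuous, non-negative, compactly supported and not identically zero.

The system is triangular: the equations for $(S_{n-1},I_n)$ involve no unknown of higher rank. As in \cite{DT}, we consider its non-negative classical solution. Each unknown is continuous and bounded on $[0,T]\times\R$ for every $T$, and the derivatives in \eqref{model} are continuous for $t>0$.

\subsection{Background: the SIR model and the earlier proof}

The pair $(S_0,I_1)$ obeys the diffusive SIR model of K\"all\'en \cite{Ka}. It is classical that the time integral of $I_1$ then solves a Fisher--KPP equation with a compactly supported source, so that the theory of \cite{KPP,AW} applies. See \cite{Di} for the same reduction in nonlocal models, and \cite{DN} for its use with competing strains.

For $n\ge2$ this reduction is no longer exact, because the susceptibles $S_{n-1}$ are produced while they are being consumed. The proof in \cite{DT}, which is the only one we know of, shows that the time integral of $I_n$ solves a KPP equation up to an additive error that vanishes as $|x|\to\infty$. Such an error destroys the instability of the zero state, and much of the work goes into overcoming this. The height of the front is found with the Harnack inequality, compactness arguments, a principal eigenvalue and the classification of bounded stationary solutions. The speed is then found from a spreading theorem for bistable equations and the convergence of bistable speeds to the KPP speed. A further compactness argument gives the density behind the front.

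We avoid the additive error by integrating $I_n$ from a well-chosen time $T$ instead of from $0$. None of the results just listed is then needed, nor is the KPP spreading theorem.

Several ingredients are borrowed. The case $T=0$ of Lemma \ref{lem:restart} below is contained in \cite[Lemmas 3.3 and 3.4]{DT}, and we prove it again. Cutting time along a ray between two consecutive fronts is also an idea of \cite{DT}, where it serves to estimate the error. Exponential and cosine barriers are standard for KPP equations, see for instance \cite{AW}. Deducing invasion from a subexponential lower bound on the leading edge is in the spirit of Freidlin \cite{Fr} and of Evans and Souganidis \cite{ES}. A subsolution that is first transported and then left to grow in place is used by Bouin, Henderson and Ryzhik \cite[Section 4]{BHR}.

\section{Notations and main result}

Suppose that opinion $n-1$ has left behind it a density $S_{n-1}^\star$ of quiet holders. Opinion $n$ should then behave like an SIR epidemic in this population. The threshold, speed and final size of that epidemic give the following quantities, introduced in \cite{DT}.

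\begin{definition}[Propagation sequences]\label{def}
Let $\lambda_n:=\alpha_n/\mu_n$. Starting from $S_0^\star$, and for as long as $\lambda_nS_{n-1}^\star>1$, let $S_n^\star$ be the unique positive solution of
\begin{equation}\label{finalsize}
S_{n-1}^\star\big(1-e^{-\lambda_nS_n^\star}\big)=S_n^\star,
\end{equation}
and let $c_n:=2\sqrt{d_n(\alpha_nS_{n-1}^\star-\mu_n)}$. Let $\Ns$ be the first $n\ge0$ with $\lambda_{n+1}S_n^\star\le1$, or $+\infty$ if there is none. We put $c_0:=+\infty$ and, if $\Ns$ is finite, $c_{\Ns+1}:=0$ and $S_n^\star:=0$ for $n>\Ns$. Finally, $S_n^\dagger:=S_n^\star-S_{n+1}^\star$.
\end{definition}

\begin{assumption}\label{H}
The speeds $c_n$, $1\le n\le\Ns$, form a strictly decreasing sequence.
\end{assumption}

Here is the statement of \cite[Theorem 2.4]{DT}. A supremum over the empty set is understood to be $0$.

\begin{theorem}[Long-time behavior]\label{main}
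Under Assumption \ref{H}, the solution of \eqref{model}--\eqref{data} satisfies, for every $\e>0$,
\begin{align}
\sup_{|x|>(c_n+\e)t}|S_n(t,x)|&\underset{t\to+\infty}{\longrightarrow}0,&&1\le n\le\Ns,\tag{i}\label{i}\\[1mm]
\sup_{(c_{n+1}+\e)t<|x|<(c_n-\e)t}|S_n(t,x)-S_n^\star|&\underset{t\to+\infty}{\longrightarrow}0,&&0\le n\le\Ns,\tag{ii}\label{ii}\\[1mm]
\sup_{\delta<|x|<(c_{n+1}-\e)t}|S_n(t,x)-S_n^\dagger|&\underset{\delta,t\to+\infty}{\longrightarrow}0,&&0\le n<\Ns,\tag{iii}\label{iii}\\[1mm]
\sup_{|x|>\delta}\ \sup_{t>0}|S_n(t,x)|&\underset{\delta\to+\infty}{\longrightarrow}0,&&n>\Ns.\tag{iv}\label{iv}
\end{align}
\end{theorem}

\noindent Two remarks are in order.
\begin{itemize}
\item For $n=\Ns<+\infty$, it is noted in \cite{DT} that \eqref{ii} holds in the larger region $\delta<|x|<(c_n-\e)t$, as $\delta,t\to+\infty$. We prove this too.
\item Assumption \ref{H} only serves to pick speeds between $c_n$ and $c_{n-1}$. It is not used for \eqref{i} and \eqref{iv}.
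\end{itemize}

\section{Proof of Theorem \ref{main}}

Following \cite{DT}, we work with the cumulative densities
\[
R_n(t,x):=\mu_n\int_0^tI_n(\tau,x)\,d\tau\quad(n\ge1),\qquad\text{and we set}\quad R_0:\equiv S_0^\star.
\]
They are non-negative and non-decreasing in $t$. Given a region $D\subset[0,+\infty)\times\R$, we write ``$u\to l$ in $D$'' when
\[
\sup\big\{|u(t,x)-l|\ :\ (t,x)\in D,\ |x|>\delta\big\}\underset{\delta\to+\infty}{\longrightarrow}0.
\]
Thus all limits are taken as $|x|\to\infty$, uniformly in time. The theorem will follow from the next result.

\begin{proposition}[The fronts $R_n$]\label{prop}
Under Assumption \ref{H}:
\begin{itemize}
\item[\textup{(A)}] For $n\ge0$, $R_n$ is bounded and $\limsup_{|x|\to\infty}\sup_{t\ge0}R_n(t,x)\le S_n^\star$.
\item[\textup{(B)}] For $1\le n\le\Ns$ and $c>c_n$, $R_n\to0$ in $\{|x|\ge ct\}$.
\item[\textup{(C)}] For $0\le n\le\Ns$ and $0<c<c_n$, $R_n\to S_n^\star$ in $\{|x|\le ct\}$.
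\end{itemize}
\end{proposition}

Points (A) and (C) are trivial for $n=0$, which starts the inductions. Section \ref{s:basic} contains the basic inequalities. We prove (A) and (B) in Section \ref{s:upper}, (C) in Section \ref{s:lower}, and the theorem in Section \ref{s:end}.

Our tool is the weak comparison principle, in the following form (see \cite[Chapter 3]{PW}). Let $d>0$, let $g$ be locally Lipschitz, and let $\Omega=\{t_1<t\le t_2,\ x-ct\in J\}$, where $c\in\R$ and $J$ is an open interval, possibly unbounded. Let $u,v$ be bounded and continuous on $\overline\Omega$, and of class $C^{1,2}$ in $\Omega$. If
\[
\partial_tu-d\partial_{xx}u-g(u)\le\partial_tv-d\partial_{xx}v-g(v)\quad\text{in }\Omega,
\]
and if $u\le v$ on the parabolic boundary $\overline\Omega\setminus\Omega$, then $u\le v$ in $\Omega$.

The problem is invariant under $x\mapsto-x$, up to reflecting the data. We therefore construct barriers for $x>0$ only.

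\subsection{Basic inequalities: restarting at time $T$}\label{s:basic}

Whenever a rank $n\ge1$ is fixed, we drop the index from $d_n,\alpha_n,\mu_n,\lambda_n,I_n,I_n^0,R_n$, and we write
\[
S:=S_{n-1},\qquad P:=R_{n-1},\qquad p:=S_{n-1}^\star,\qquad q:=S_n^\star.
\]
For every $n\ge1$, including $n=1$, the system gives
\begin{equation}\label{block}
\partial_tS=\partial_tP-\alpha SI,\qquad\partial_tI=d\partial_{xx}I+(\alpha S-\mu)I,\qquad S(0,\cdot)=P(0,\cdot).
\end{equation}
For $s,w\ge0$, let
\[
f(s,w):=\mu s\big(1-e^{-\lambda w}\big)-\mu w.
\]
This function is non-decreasing in $s$ and concave in $w$, with $f(s,0)=0$ and $\partial_wf(s,0)=\alpha s-\mu$. By Definition \ref{def}, $f(p,\cdot)$ is positive on $(0,q)$ and negative on $(q,+\infty)$. This remains true for $n>\Ns$, where $q=0$ and $\lambda p\le1$. For $n\le\Ns$ we have $c_n^2/(4d)=\alpha p-\mu$.

\begin{lemma}[Restarting the system]\label{lem:restart}
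Let $n\ge1$ and $T\ge0$. Set $S_T:=S(T,\cdot)$, $I_T:=I(T,\cdot)$ and
\[
V(t,x):=P(t,x)-P(T,x),\qquad W(t,x):=R(t,x)-R(T,x).
\]
Then, for $t>T$ and $x\in\R$,
\begin{gather}
(S_T+V)\,e^{-\lambda W}\ \le\ S\ \le\ S_T\,e^{-\lambda W}+V,\label{ST}\\[1mm]
f(S_T,W)\ \le\ \partial_tW-d\partial_{xx}W-\mu I_T\ \le\ f(S_T+V,W).\label{WT}
\end{gather}
In particular,
\begin{equation}\label{T0}
Pe^{-\lambda R}\le S\le P\qquad\text{and}\qquad\partial_tR-d\partial_{xx}R\le f(P,R)+\mu I^0.
\end{equation}
\end{lemma}

\begin{proof}
Since $\alpha I=\lambda\partial_tW$, the first equation of \eqref{block} reads $\partial_t(Se^{\lambda W})=e^{\lambda W}\partial_tV$. Hence, at each $x$,
\[
S(t)=S_Te^{-\lambda W(t)}+\int_T^te^{\lambda(W(\tau)-W(t))}\,\partial_tV(\tau)\,d\tau.
\]
The exponential under the integral lies between $e^{-\lambda W(t)}$ and $1$, and $\partial_tV\ge0$. This gives \eqref{ST}.

Next, integrate the equation for $\mu I$ over $(T,t)$, and use $\int_T^t\alpha SI=S_T+V-S$. We find
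\[
\partial_tW-d\partial_{xx}W-\mu I_T=\mu\,(S_T+V-S)-\mu W.
\]
(For $T=0$, let $T\downarrow0$ in this identity. The function $W$ and all the terms other than $\partial_{xx}W$ converge locally uniformly, hence so does $\partial_{xx}W$.) Inserting \eqref{ST} gives \eqref{WT}. For $T=0$ we have $W=R$ and $S_T+V=P$, whence \eqref{T0}.
\end{proof}

\subsection{Upper bounds on $R_n$}\label{s:upper}

Both upper bounds come from replacing $f$ by one of its tangent lines.

\begin{proof}[Proof of Proposition \ref{prop}, points \textup{(A)} and \textup{(B)}]
Let $n\ge1$ and assume (A) at rank $n-1$. We prove (A) at rank $n$, together with (B) if $n\le\Ns$.

Let $K:=\sup P+\sup I^0$. By \eqref{T0}, $\partial_tR-d\partial_{xx}R\le\mu(K-R)$, so $R\le K$ by comparison.

\step{Step 1. An exponential barrier.}
Let $s>p$. By the induction hypothesis, there is $L>0$ such that $P\le s$ and $I^0=0$ for $|x|\ge L$. There, \eqref{T0} gives $\partial_tR-d\partial_{xx}R\le f(s,R)$. Suppose that $z\ge0$, $\sigma\ge0$ and $\kappa>0$ satisfy
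\begin{equation}\label{cond}
f(s,z)\le0,\qquad\partial_wf(s,z)\le\sigma\kappa-d\kappa^2.
\end{equation}
By concavity, the function $u:=z+Ke^{-\kappa(x-L-\sigma t)}$ satisfies
\[
\partial_tu-d\partial_{xx}u=(\sigma\kappa-d\kappa^2)(u-z)\ge f(s,z)+\partial_wf(s,z)(u-z)\ge f(s,u).
\]
Also, $u\ge K\ge R$ at $x=L$, and $u\ge0=R$ at $t=0$. Comparison on $\{x>L\}$ and symmetry yield
\begin{equation}\label{upper}
R(t,x)\le z+Ke^{-\kappa(|x|-L-\sigma t)},\qquad t\ge0,\ |x|\ge L.
\end{equation}

\step{Step 2. Proof of \textup{(A)}.}
Let $z>q$. As $f(p,z)<0$, we can choose $s>p$ with $f(s,z)<0$. By concavity, $\partial_wf(s,z)\le f(s,z)/z<0$. So \eqref{cond} holds with $\sigma=0$ and $\kappa$ small, and \eqref{upper} gives $\limsup_{|x|\to\infty}\sup_tR\le z$. Now let $z\downarrow q$.

\step{Step 3. Proof of \textup{(B)}.}
Take $\sigma\in(c_n,c)$, $\kappa=\sigma/(2d)$ and $z=0$. Then \eqref{cond} reduces to $\alpha s-\mu\le\sigma^2/(4d)$, which holds for $s>p$ close to $p$. For $|x|\ge\max\{L,ct\}$, \eqref{upper} gives $R\le Ke^{\kappa L}e^{-\kappa(1-\sigma/c)|x|}$, and (B) follows.
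\end{proof}

\subsection{Propagation of $R_n$ for $1\le n\le\Ns$}\label{s:lower}

We follow $I$ along a ray $x=\sigma t$ that is slightly faster than the front. On this ray $S$ is close to $p$, so $I\gtrsim e^{-\e t}$ with $\e$ as small as we wish. We then stop at a point $x=\sigma T$ and restart the system. Near this point, $W$ is a supersolution of a KPP equation with no error term, and it needs a time $O(\e T)$ to come close to $q$.

\begin{proof}[Proof of Proposition \ref{prop}, point \textup{(C)}]
Let $1\le n\le\Ns$ and assume (C) at rank $n-1$. Together with (B) at rank $n$ and the bounds $Pe^{-\lambda R}\le S\le P$, this gives
\begin{equation}\label{plateau}
S\to p\quad\text{in }\{c't\le|x|\le c''t\},\qquad\text{whenever }c_n<c'<c''<c_{n-1}.
\end{equation}
Fix $c\in(0,c_n)$ and $z\in(0,q)$. In view of (A) and of the symmetry, it suffices to prove that
\begin{equation}\label{goal}
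R(t,x)\ge z\qquad\text{for all large }x>0\text{ and all }t\ge x/c.
\end{equation}

Choose $\gamma>0$ such that $f(p,z)>2\gamma z$, and then $\e>0$ such that $(1+\e/\gamma)\,c<c_n$. By Assumption \ref{H}, we can take $\sigma\in(c_n,c_{n-1})$ close to $c_n$, $s\in(0,p)$ close to $p$, and $\omega>0$ small, so that
\begin{equation}\label{choice}
f(s,z)\ge2\gamma z,\qquad d\omega^2\le\gamma,\qquad\frac{\sigma^2}{4d}+d\omega^2-\e\le\alpha s-\mu.
\end{equation}
Indeed, all three inequalities are strict at $(\sigma,s,\omega)=(c_n,p,0)$. Let $\ell:=\pi/(2\omega)$. By \eqref{plateau}, there is $t_0>0$ such that
\begin{equation}\label{strip}
S(t,x)\ge s\qquad\text{in the strip }\{t\ge t_0,\ |x-\sigma t|\le\ell\}.
\end{equation}

\step{Step 1. A lower bound on $I$ ahead of the front.}
In this strip, $\partial_tI-d\partial_{xx}I\ge(\alpha s-\mu)I$. For $a>0$, the function
\[
v(t,x):=a\,e^{-\e t}\,e^{-\sigma y/(2d)}\cos(\omega y),\qquad y=x-\sigma t,
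\]
is non-negative in the strip and vanishes on its sides. By \eqref{choice}, it satisfies
\[
\partial_tv-d\partial_{xx}v=\Big(\frac{\sigma^2}{4d}+d\omega^2-\e\Big)v\le(\alpha s-\mu)v.
\]
Moreover $I(t_0,\cdot)>0$, because $e^{\mu t}I$ lies above the solution of the heat equation with datum $I^0$. So $v\le I$ at $t=t_0$ if $a$ is small, and then $v\le I$ in the whole strip. With $b:=\mu ae^{-\sigma\ell/(2d)}$, we obtain
\begin{equation}\label{seed}
\mu I(T,\sigma T+y)\ge b\,e^{-\e T}\cos(\omega y),\qquad T\ge t_0,\ |y|\le\ell.
\end{equation}

\step{Step 2. Growth in a fixed interval.}
Fix $T\ge t_0$, let $W$ be as in Lemma \ref{lem:restart}, and now write $y=x-\sigma T$. The lower bound in \eqref{WT}, combined with \eqref{strip} and \eqref{seed} at time $T$, gives
\[
\partial_tW-d\partial_{xx}W\ge f(s,W)+b\,e^{-\e T}\cos(\omega y),\qquad t>T,\ |y|<\ell.
\]
Consider
\[
w(t,x):=\theta(t)\cos(\omega y),\qquad\theta(t):=\frac b\gamma\,e^{-\e T}\big(e^{\gamma(t-T)}-1\big).
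\]
The function $\theta$ increases from $\theta(T)=0$ and reaches $z$ at the time
\begin{equation}\label{Tprime}
T'=T+\frac1\gamma\ln\Big(1+\frac{\gamma z}b\,e^{\e T}\Big)\le\Big(1+\frac\e\gamma\Big)T+\tau_0,
\end{equation}
where $\tau_0:=\gamma^{-1}\ln(1+\gamma z/b)$ does not depend on $T$. In the rectangle $\{T\le t\le T',\ |y|\le\ell\}$ we have $0\le w\le z$. Hence $f(s,w)\ge2\gamma w$, by concavity and \eqref{choice}, and
\[
\partial_tw-d\partial_{xx}w=(\gamma+d\omega^2)\,w+b\,e^{-\e T}\cos(\omega y)\le f(s,w)+b\,e^{-\e T}\cos(\omega y).
\]
Since $w=0\le W$ for $t=T$ and for $|y|=\ell$, comparison gives $w\le W$ in the rectangle. In particular,
\[
R(T',\sigma T)\ge W(T',\sigma T)\ge z.
\]

\step{Step 3. Conclusion.}
Given $x\ge\sigma t_0$, apply Step 2 with $T=x/\sigma\le x/c_n$. By \eqref{Tprime} and the choice of $\e$,
\[
T'\le\Big(1+\frac\e\gamma\Big)\frac x{c_n}+\tau_0\le\frac xc\qquad\text{for large }x.
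\]
As $R$ is non-decreasing in time, \eqref{goal} follows.
\end{proof}

\subsection{From $R_n$ to $S_n$}\label{s:end}

\begin{proof}[Proof of Theorem \ref{main}]
In the regions of \eqref{i} and \eqref{ii} we have $|x|>\e t$, so that $t\to+\infty$ forces $|x|\to\infty$. It is therefore enough to prove all four limits in the sense fixed before Proposition \ref{prop}. Recall from \eqref{T0} that
\begin{equation}\label{sandwich}
R_n\,e^{-\lambda_{n+1}R_{n+1}}\le S_n\le R_n,\qquad n\ge0.
\end{equation}

\step{Proof of \eqref{i} and \eqref{iv}.}
We have $0\le S_n\le R_n$. Thus \eqref{i} follows from (B), and \eqref{iv} follows from (A), since $S_n^\star=0$ for $n>\Ns$.

\step{Proof of \eqref{ii}.}
By (C), $R_n\to S_n^\star$ in $\{|x|<(c_n-\e)t\}$; for $n=0$ this holds because $R_0$ is constant. If $n<\Ns$, then $R_{n+1}\to0$ in $\{|x|>(c_{n+1}+\e)t\}$ by (B). If $n=\Ns$, then $R_{n+1}\to0$ in the whole half-plane by (A). Now \eqref{sandwich} gives \eqref{ii}, as well as the refinement for $n=\Ns$ stated after the theorem.

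\step{Proof of \eqref{iii}.}
Shifting the index, we fix $1\le n\le\Ns$ and $c\in(0,c_n)$. In the notation of Section \ref{s:basic}, we must show that $S\to p-q$ in $\{|x|\le ct\}$. Pick $\sigma\in(c_n,c_{n-1})$. At a point $(t,x)$ of this region with $x\ne0$, apply \eqref{ST} with $T=|x|/\sigma<t$. As $|x|\to\infty$, uniformly in $t\ge|x|/c$:
\begin{itemize}
\item $P(t,x)$ and $P(T,x)$ tend to $p$, by (C) at rank $n-1$, so $V\to0$;
\item $R(t,x)\to q$ by (C) and $R(T,x)\to0$ by (B), so $W\to q$;
\item $S(T,x)\to p$, by \eqref{plateau}.
\end{itemize}
Both bounds in \eqref{ST} thus tend to $pe^{-\lambda q}$. By \eqref{finalsize}, this equals $p-q=S_{n-1}^\dagger$.
\end{proof}

\end{document}
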